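\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[margin=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\Cok{\operatorname{Coker}}
\def\Ker{\operatorname{Ker}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\grade{\operatorname{grade}}
\def\Hom{\operatorname{Hom}}
\def\lhom{\operatorname{\underline{Hom}}}
\def\pd{\operatorname{pd}}
\def\tr{\operatorname{Tr}}
\def\H{\mathrm{H}}
\def\U{\mathrm{U}}
\def\V{\mathrm{V}}
\def\D{\mathsf{D}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\syz{\Omega}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}
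\title[Martsinkovsky's invariant and Auslander's criterion]{Martsinkovsky's invariant of arbitrary modules\\ and the range of Auslander's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13D02, 13D07, 13D09, 13H10.}
\thanks{{\em Key words and phrases.} $\xi$-invariant, $\delta$-invariant, approximation, syzygy, canonical module, nearly Gorenstein ring.}

\begin{abstract}
Otake described the approximated $\xi$-invariants $\xi_n(M)$ of a module over a local ring under three grade-type hypotheses on $M$. We give versions of his three descriptions that hold for every finitely generated module. We then determine, for each $n\le\infty$, all the noetherian local rings over which the vanishing of $\xi_n$ is always detected by maps to modules of finite projective dimension at most $n$. Up to the depth of the ring, these are the rings that are Gorenstein at the primes of depth less than $n$. Beyond the depth, they form an explicit class of nearly Gorenstein rings, which contains all Veronese subrings of power series rings over a field.
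\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring. Modules are finitely generated unless stated otherwise, and $\mu(M)$ is the minimal number of generators of $M$. For Gorenstein $R$, Auslander \cite{AusM} defined $\delta(M)$ as the free rank of the minimal maximal Cohen--Macaulay approximation \cite{ABu} of $M$. He proved that $\delta(M)=0$ precisely when every map from $M$ to a module of finite projective dimension vanishes modulo $\m$. Martsinkovsky \cite{Mart} introduced an invariant $\xi(M)$ over any $R$, which equals $\delta(M)$ in the Gorenstein case. Otake \cite{O} studied it through the spaces
$$
\V_n(M)=\{f\in\Hom_R(M,k)\mid \syz^nf\text{ factors through a free module}\}
$$
and their dimensions $\xi_n(M)$, which increase to $\xi_\infty(M):=\xi(M)$.

To state his result, let $\mathscr{A}_n$, $\mathscr{E}_n$ and $\mathscr{H}_n$ consist of the modules $M$ that admit, respectively:
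\begin{itemize}
\item an {\em $n$-AB approximation}, that is, an exact sequence $0\to Y\to X\to M\to0$ with $\pd Y<n$ and $\Ext^i_R(X,R)=0$ for $1\le i\le n$;
\item an {\em $n$-origin extension} $0\to X\to M\oplus F\to Y\to0$, with $F$ free, $\pd Y\le n$ and $\Ext^i_R(X,R)=0$ for $1\le i\le n$;
\item an {\em $n$-FPD hull} $0\to M\to Y\to X\to0$, with $\pd Y\le n$ and $\Ext^i_R(X,R)=0$ for $1\le i\le n+1$.
\end{itemize}
A map $X\to M$ is called {\em minimal} if its kernel contains no nonzero direct summand of $X$. The {\em free rank} of $X$ is the largest rank of a free summand.

\begin{thm}[Otake {\cite[Theorem 1.4]{O}}]\label{Otake}
Let $n\ge0$ be an integer.
\begin{enumerate}[\rm(1)]
\item If $M\in\mathscr{A}_n$, then $\xi_n(M)$ is the free rank of $X$ in a minimal $n$-AB approximation.
\item If $M\in\mathscr{E}_n$, then $\xi_n(M)=0$ if and only if $f\otimes k=0$ for all $f:M\to Z$ with $\pd Z\le n$.
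\item If $M\in\mathscr{H}_n$, then $\xi_n(M)=\mu(Y)-\mu(X)$ for each $n$-FPD hull.
\end{enumerate}
\end{thm}

Our first result removes all three hypotheses by enlarging the classes of test objects. Let $\mathscr{X}_n$ consist of the direct summands of the modules $\tr\syz^nL\oplus R^{\oplus a}$, where $L$ is any module and $\tr$ is the Auslander transpose. Let $\mathscr{K}_n$ consist of the complexes $0\to P_n\to\cdots\to P_0\to0$ of finitely generated free modules, regarded in the derived category $\D(R)$.

\begin{thm}\label{A}
Let $M$ be any module and $n\ge0$ an integer.
\begin{enumerate}[\rm(1)]
\item There is a minimal right $\mathscr{X}_n$-approximation $X\to M$. For any such map, $\xi_n(M)$ is the free rank of $X$.
\item One has $\xi_n(M)=0$ if and only if $\H_0(f)\otimes k=0$ for all $f:M\to P$ in $\D(R)$ with $P\in\mathscr{K}_n$.
\item There is an exact triangle $M\to P\to C\to M[1]$ with $P\in\mathscr{K}_n$ and $\Ext^i_R(C,R)=0$ for $1\le i\le n+1$. For any such triangle, $\xi_n(M)=\mu(\H_0(P))-\mu(\H_0(C))$.
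\end{enumerate}
\end{thm}

The harder question is whether Theorem \ref{Otake}(2) holds as it stands, with modules as test objects, for every $M$. It does not, and our main theorem identifies exactly the rings for which it does. The answer uses the following notion.

\begin{dfn}\label{omegagen}
Let $R$ be Cohen--Macaulay with canonical module $\omega$, let $Q\to N$ be a minimal free resolution, and let $0\le r\le\infty$. We say that $N$ is {\em $\omega$-generated to order $r$} if the augmentation $Q_{\le r}\to N$ is a composite of chain maps $Q_{\le r}\to W\to N$, where $W=(\cdots\to W_1\to W_0\to0)$ and each $W_i$ is a finite direct sum of copies of $\omega$.
\end{dfn}

\begin{thm}\label{B}
Let $R$ have depth $t$ and dimension $d$, and let $0\le n\le\infty$. Let $Z$ range over the modules of finite projective dimension at most $n$. The following are equivalent.
\begin{enumerate}[\rm(i)]
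\item For every module $M$, one has $\xi_n(M)=0$ if and only if $f\otimes k=0$ for all $f:M\to Z$.
\item For every module $M$, one has $\xi_n(M)=\max\{\mu(Z)-\mu(\Cok f)\mid f:M\to Z\}$.
\item One of the following holds.
\begin{enumerate}[\rm(a)]
\item $n\le t$, and $R_\p$ is Gorenstein for every prime $\p$ with $\depth R_\p<n$.
\item $n>t$, the ring $R$ is Cohen--Macaulay, and over $\widehat R$ the module $N=\syz^{d+1}_{\widehat R}k$ is $\omega$-generated to order $n-d-1$.
\end{enumerate}
\end{enumerate}
For $n=d+1$, the condition on $N$ in {\rm(b)} says that $N$ is a quotient of a finite direct sum of copies of $\omega$. For $n=d+2$ it says that $N$ is a direct summand of $L\otimes\omega$ for some $\widehat R$-module $L$, and for $n=\infty$ that $N$ is a direct summand of some $L\otimes^{\mathbf L}\omega$ in $\D(\widehat R)$.
\end{thm}

We call (i) {\em Auslander's criterion at level $n$}. For $n\le t$, the theorem says that the criterion holds only when all modules lie in $\mathscr{E}_n$. Otherwise it fails for a module in $\mathscr{A}_n$, so $\mathscr{E}_n$ cannot be replaced by $\mathscr{A}_n$ in Theorem \ref{Otake}(2). For $n>t$, the criterion holds for rings beyond the reach of Theorem \ref{Otake}. For instance, Auslander's original statement, with $\xi$ in place of $\delta$, is true over every Veronese subring of a power series ring over a field.

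Theorem \ref{A} is a fairly direct development of the methods of Auslander--Bridger \cite{AB} and Otake \cite{O}, and most of our work goes into Theorem \ref{B}. The condition in (a) is classical; see \cite{AB,GT} for other characterizations. Condition (b) implies that $\widehat R$ is {\em nearly Gorenstein}, meaning that the trace ideal of $\omega$ contains the maximal ideal. That property appears in Ding's work on the $\delta$-invariant \cite{Ding} and was studied systematically by Herzog, Hibi and Stamate \cite{HHS}. Dao, Kobayashi and Takahashi \cite{DKT} characterized it by the annihilation of $\Ext$ modules. For artinian rings it is equivalent to the criterion at level $1$, but it does not imply the criterion at level $2$.

Section 2 fixes notation and collects the facts we need about $\V_n(M)$. Section 3 proves Theorem \ref{A}. Sections 4 and 5 prove Theorem \ref{B} for $n\le t$ and $n>t$ respectively, and the paper ends with examples.

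\section{Preliminaries}

From now on $t=\depth R$ and $d=\dim R$, and $n$ is finite unless we say otherwise. Complexes are indexed homologically, $P_{\le r}$ and $P_{\ge r}$ denote brutal truncations, and $(-)^*=\Hom_R(-,R)$. A module is {\em stable} if it has no nonzero free summand. A map from a stable module to a free module $F$ has image in $\m F$, so $\V_0(X)=0$ for stable $X$. If $P_i=0$ for $i<0$ and $N$ is a module, then chain maps $P\to N$ and morphisms $P\to N$ in $\D(R)$ both correspond to homomorphisms $\H_0(P)\to N$.

We use the following results of Auslander and Bridger. Here $\lhom$ denotes homomorphisms modulo those factoring through free modules, and $\underline f$ is the class of $f$.

\begin{thm}[{\cite{AB}; see also \cite[Sections 2 and 3]{O}}]\label{ABfacts}
\leavevmode
\begin{enumerate}[\rm(1)]
\item There is a natural isomorphism $\lhom(\tr\syz^n\tr A,B)\cong\lhom(A,\syz^nB)$.
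\item If $\grade\Ext^i(M,R)\ge i-1$ for $1\le i\le n$, then $M\in\mathscr{A}_n$.
\item If $\grade\Ext^i(M,R)\ge i$ for $1\le i\le n$, then $M\in\mathscr{E}_n$.
\end{enumerate}
\end{thm}

Let $(G,\partial)$ be the minimal free resolution of $k$. Composing the connecting maps of the sequences $0\to\syz^{i+1}k\to G_i\to\syz^ik\to0$, we obtain maps
$$
\theta^{i,j}_M:\Ext^i(M,\syz^ik)\to\Ext^j(M,\syz^jk)\qquad(0\le i\le j).
$$
The interpretation of stable vanishing by perfect complexes in the next lemma is standard; compare \cite{Buch}.

\begin{lem}\label{V}
Let $M$ be a module.
\begin{enumerate}[\rm(1)]
\item The map $\theta_M^{i,i+1}$ is injective if and only if $\Ext^i(M,G_i)\to\Ext^i(M,\syz^ik)$ is zero. It is surjective if $\Ext^{i+1}(M,R)=0$.
\item One has $\V_n(M)=\Ker\theta^{0,n+1}_M$. This space consists of the maps $M\to k$ that factor in $\D(R)$ through an object of $\mathscr{K}_n$.
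\item If $\Ext^i(M,R)=0$ for $1\le i\le n$, then $\V_n(M)=\V_0(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the long exact sequence of $\Ext$.

For (2), identify $\Ext^{n+1}(M,\syz^{n+1}k)$ with $\Ext^1(\syz^nM,\syz^{n+1}k)$. Up to sign, $\theta^{0,n+1}_M(f)$ is the pullback of $0\to\syz^{n+1}k\to G_n\to\syz^nk\to0$ along $\syz^nf$. It is zero exactly when $\syz^nf$ lifts to $G_n$, that is, when $f\in\V_n(M)$. In that case the triangle $G_{\le n}\to k\to(\syz^{n+1}k)[n+1]\to$ shows that $f$ factors through $G_{\le n}\in\mathscr{K}_n$. Conversely, every morphism from an object of $\mathscr{K}_n$ to $(\syz^{n+1}k)[n+1]$ is zero.

In (3), the map $\theta^{1,n+1}_M$ is injective by (1), and we apply (2).
\end{proof}

For $0\le n\le\infty$, let $\U_n(M)$ be the space of maps $M\to k$ that factor through a module of finite projective dimension at most $n$. Put $\V_\infty(M)=\bigcup_n\V_n(M)$. Then $\U_n(M)\subset\V_n(M)$, and the Auslander--Buchsbaum formula gives
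$$
\U_n(M)=\U_t(M)\qquad\text{for all }n\ge t.
$$
For $f:M\to Z$, the image of $\Hom(f,k)$ has dimension $\mu(Z)-\mu(\Cok f)$. By taking a finite direct sum, we can realize all of $\U_n(M)$ as one such image. Conditions (i) and (ii) of Theorem \ref{B} therefore read as follows:
\begin{enumerate}[\rm(i)]
\item $\U_n(M)=0$ implies $\V_n(M)=0$, for all $M$;
\item $\U_n(M)=\V_n(M)$ for all $M$.
\end{enumerate}
In particular, (ii) implies (i).

\section{Approximations and hulls of arbitrary modules}

In this section we prove Theorem \ref{A} and compare it with Theorem \ref{Otake}.

\begin{proof}[Proof of Theorem \ref{A}]
(1) Let $\psi:\tr\syz^n\tr\syz^nM\to M$ represent the counit of the adjunction in Theorem \ref{ABfacts}(1). Every map $\tr\syz^nL\to M$ factors through $\psi$ in the stable category. So $\psi$ together with a free cover of $M$ is a right $\mathscr{X}_n$-approximation. Removing direct summands contained in the kernel makes it minimal.

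Let $p:X\to M$ be any minimal right $\mathscr{X}_n$-approximation. It is surjective, as $R\in\mathscr{X}_n$. Write $p=(p_0,p_1):X_0\oplus R^{\oplus a}\to M$ with $X_0$ stable. For $f:M\to k$, the adjunction takes $\underline{\syz^nf}$ to $\underline{f\psi}$. Since $\underline p$ and $\underline\psi$ factor through each other,
$$
f\in\V_n(M)\iff\underline{f\psi}=0\iff\underline{fp}=0\iff fp_0=0.
$$
Hence $\xi_n(M)=\mu(\Cok p_0)$. The map $R^{\oplus a}\to\Cok p_0$ is surjective. If $a>\mu(\Cok p_0)$, then there are $v\notin\m R^{\oplus a}$ and $w\in X_0$ with $p_1(v)=p_0(w)$. The element $(-w,v)$ then generates a free summand of $X$ inside $\Ker p$, against minimality. Thus $a=\xi_n(M)$.

(2) This follows from Lemma \ref{V}(2), because the morphisms $P\to k$ are the homomorphisms $\H_0(P)\to k$.

(3) Let $F$ be a minimal free resolution of $M$. Consider the subcomplex
$$
F'=\bigl(F_0^*\to\cdots\to F_{n-1}^*\to\Ker(F_n^*\to F_{n+1}^*)\bigr)
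$$
of $F^*$. Choose a quasi-isomorphism $T\to F'$, where $T$ is a complex of finitely generated free modules with $T_i=0$ for $i<-n$. The induced map $T_{\le0}\to F^*$ is surjective on $\H_0$ and bijective on $\H_{-i}$ for $1\le i\le n$. Its dual is a morphism $g:M\to P:=(T_{\le0})^*\in\mathscr{K}_n$. The map $\Ext^i(g,R)$ is surjective for $0\le i\le n$ and injective for $1\le i\le n+1$. So the cone $C$ of $g$ has $\Ext^i(C,R)=0$ for $1\le i\le n+1$.

Now take any triangle $M\xrightarrow{g}P\to C\to M[1]$ as in the statement. A complex $P'\in\mathscr{K}_n$ is filtered by the $P'_i[i]$ with $0\le i\le n$, so $\Ext^1(C,P')=0$. Thus every morphism $M\to P'$ factors through $g$. By Lemma \ref{V}(2), the space $\V_n(M)$ is the image of $\Hom(\H_0(P),k)\to\Hom(M,k)$. The exact sequence $M\to\H_0(P)\to\H_0(C)\to0$ shows that this image has dimension $\mu(\H_0(P))-\mu(\H_0(C))$.
\end{proof}

\begin{rmk}
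An $n$-FPD hull gives a triangle as in Theorem \ref{A}(3). Also, an $n$-AB approximation $0\to Y\to X\xrightarrow{p}M\to0$ is a right $\mathscr{X}_n$-approximation. Indeed, dualizing a free resolution of $X$ shows that $\tr X$ is an $n$-th syzygy, so $X\in\mathscr{X}_n$. As $\pd Y<n$, the map $\underline{\syz^np}$ is an isomorphism. By adjunction, $\lhom(X',p)$ is bijective for $X'\in\mathscr{X}_n$, and since $p$ is surjective, so is $\Hom(X',p)$. Hence Theorem \ref{A} contains parts (1) and (3) of Theorem \ref{Otake}. Part (2) is recovered by Proposition \ref{En} below.
\end{rmk}

\section{Auslander's criterion up to the depth}

We say that $R$ is {\em Gorenstein in depth $<n$} if $R_\p$ is Gorenstein whenever $\depth R_\p<n$. We begin with a quantitative form of Theorem \ref{Otake}(2).

\begin{prop}\label{En}
If $M\in\mathscr{E}_n$, then $\U_n(M)=\V_n(M)$. In particular, this holds for all $M$ if $R$ is Gorenstein in depth $<n$.
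\end{prop}

\begin{proof}
Let $0\to X\xrightarrow{j}M\oplus F\to Y\to0$ be an $n$-origin extension, and let $f\in\V_n(M)$. By Lemma \ref{V}(3), the map $(f,0)j\in\V_n(X)$ factors through a map $a:X\to F'$ with $F'$ free. So $(f,0)$ factors through the pushout $Z$ of $j$ and $a$. The exact sequence $0\to F'\to Z\to Y\to0$ gives $\pd Z\le n$.

If $R$ is Gorenstein in depth $<n$, then $\Ext^i(M,R)_\p=0$ whenever $\depth R_\p<i\le n$. Hence $M\in\mathscr{E}_n$ by Theorem \ref{ABfacts}(3).
\end{proof}

The converse rests on the next lemma.

\begin{lem}\label{local}
Let $(S,\n,\kappa)$ be a non-Gorenstein noetherian local ring of depth $s$. There is an injection $\kappa\to L$, with $L$ of finite length, such that $\Ext^s_S(L,S)\to\Ext^s_S(\kappa,S)$ is zero.
\end{lem}

\begin{proof}
Put $H=\H^s_\n(S)$. On modules of finite length we have $\Ext^s_S(-,S)\cong\Hom_S(-,H)$. Let $E$ be the injective hull of $\kappa$ and $E_j=(0:_E\n^j)$. Suppose that $\Hom(E_j,H)\to\Hom(E_1,H)$ is nonzero for all $j$. The modules $\Hom(E_j,H)$ have finite length, so by the Mittag-Leffler property some map $E\to H$ is nonzero on $E_1=\kappa$. This map is injective, hence has a retraction $H\to E$.

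Since $H$ is the lowest local cohomology module, there is a morphism $H[-s]\to\mathbf{R}\Gamma_\n(S)$ inducing the identity on $H$. Since $E$ is injective, the retraction is induced by a morphism $\mathbf{R}\Gamma_\n(S)\to E[-s]$. Thus $E[-s]$ is a direct summand of $\mathbf{R}\Gamma_\n(S)$ in $\D(S)$. As $\kappa\otimes^{\mathbf L}_S\mathbf{R}\Gamma_\n(S)\simeq\kappa$, we get $\Tor_i^S(\kappa,E)=0$ for $i\ne s$. By Matlis duality $\Ext^i_S(\kappa,S)=0$ for $i\ne s$, so $S$ is Gorenstein. This is a contradiction, and some $L=E_j$ works.
\end{proof}

\begin{thm}\label{low}
Let $1\le n\le t$, and suppose that $R$ is not Gorenstein in depth $<n$. Then there is $M\in\mathscr{A}_n$ with $\U_n(M)=0$ and $\V_n(M)\ne0$.
\end{thm}

\begin{proof}
Let $\p$ be maximal among the primes such that $R_\p$ is non-Gorenstein of depth less than $n$. Then $\p\ne\m$ because $n\le t$. Every prime $\q\supsetneq\p$ is also non-Gorenstein, so $\depth R_\q\ge n$. If there is no prime strictly between $\p$ and $\q$, then $\depth R_\q\le\depth R_\p+1$ by Bass's lemma \cite[(3.1)]{Bass}. Hence $s:=\depth R_\p=n-1$, and $\grade R/\p=s$.

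{\em Step 1: an extension that splits on $\Tor(-,k)$.}
Apply Lemma \ref{local} to $R_\p$ to get $\kappa\subset L$. Let $B_0$ be a finitely generated $R$-submodule of $L$ with $(B_0)_\p=L$. Put $B'=B_0\cap\kappa$ and $B''=B_0/B'\subset L/\kappa$, and let $\zeta\in\Ext^1(B'',B')$ be the class of $B_0$. Choose $x\in\m\setminus\p$, and represent $x\zeta$ by
$$
0\to B'\xrightarrow{j}B\to B''\to0.
$$
The modules $B'$ and $B$ have support $\V(\p)$ and embed in their localizations at $\p$. We claim:
\begin{enumerate}[\rm(a)]
\item $\Tor_n(j,k)$ is injective, and $\Tor_n(B',k)\ne0$;
\item $\Ext^s(j,R)=0$.
\end{enumerate}
The connecting maps on $\Tor(-,k)$ are multiples of $x$, so they vanish. If $\Tor_n(B',k)=0$, then $B'_\p=\kappa$ has finite projective dimension, and $R_\p$ is regular. This proves (a).

For (b), take an $R$-regular sequence $\boldsymbol y$ of length $s$ in $\p$. As $\p B'=0$, we have $\Ext^s(B',R)\cong\Hom(B',R/\boldsymbol yR)$. An associated prime $\q$ of this module contains $\p$ and has $\depth R_\q=s$, so $\q=\p$. It is therefore enough to check (b) at $\p$. There $x$ is a unit, so $j_\p$ is isomorphic to the inclusion $\kappa\subset L$, and (b) follows from the choice of $L$.

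{\em Step 2: the module $M$, and $\U_n(M)=0$.}
Lift $j$ to a map $P'\to P$ of minimal free resolutions, and put
$$
M=\Cok(P_{n-1}^*\to P_n^*).
$$
Let $\pd Z\le n$. Computing with a resolution of $Z$, we see that $\Tor_n(B,Z)$ embeds in a direct sum of copies of $B$, and hence in its own localization at $\p$. That localization is zero, since $\pd Z_\p\le s<n$. Consequently
$$
\Hom(M,Z)=\Ker(P_n\otimes Z\to P_{n-1}\otimes Z)=\operatorname{Im}(P_{n+1}\otimes Z\to P_n\otimes Z)\subset P_n\otimes\m Z.
$$
So every map $M\to Z$ has image in $\m Z$, and $\U_n(M)=0$.

{\em Step 3: $\V_n(M)\ne0$.}
Set $A=(P_{\le n})^*[n]$ and $A'=(P'_{\le n})^*[n]$. These complexes lie in $\mathscr{K}_n$, and $j$ induces $\alpha:A\to A'$. Since $B$ and $B'$ have grade $n-1$, both complexes have homology only in degrees $0$ and $1$. Moreover $\H_0(A)=M$, $\H_1(A)=\Ext^s(B,R)$, and $\H_1(\alpha)=\Ext^s(j,R)=0$. Consider the truncation triangle
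\begin{equation}\label{tri}
\H_1(A)[1]\to A\to M\to\H_1(A)[2].
\end{equation}
By functoriality of truncation, the composite $\H_1(A)[1]\to A\to A'$ factors through $\H_1(\alpha)[1]=0$. So $\alpha$ factors through a morphism $g:M\to A'$ with $\H_0(g)=\H_0(\alpha)$. By minimality of the resolutions, $\H_0(\alpha)\otimes k$ is the $k$-dual of $\Tor_n(j,k)$, which is nonzero by (a). Theorem \ref{A}(2) gives $\V_n(M)\ne0$.

{\em Step 4: $M\in\mathscr{A}_n$.}
The module $\H_1(A)$ has grade at least $n-1$. So \eqref{tri} gives injections $\Ext^i(M,R)\to\Ext^i(A,R)=\H_{n-i}(P_{\le n})$ for $1\le i\le n$. Hence $\Ext^i(M,R)=0$ for $1\le i<n$, and $\Ext^n(M,R)\subset B$ has grade at least $n-1$. Theorem \ref{ABfacts}(2) applies.
\end{proof}

Proposition \ref{En} and Theorem \ref{low} prove Theorem \ref{B} for $n\le t$.

\section{Auslander's criterion beyond the depth}

For an integer $n>t$, put $N=\syz^{t+1}k$. Let $\varepsilon:N\to(\syz^{n+1}k)[n-t]$ be the morphism in $\D(R)$ determined by $G$. Up to sign, $\theta^{t+1,n+1}_M$ is composition with $\varepsilon$. We first reduce the criterion to the injectivity of this map. The following lemma is a known consequence of \cite{AB}; we include the short proof.

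\begin{lem}\label{cosyz}
Let $R$ be Gorenstein in depth $<s$, and suppose that $\depth Y_\p\ge\min\{s,\depth R_\p\}$ for all primes $\p$. Then $Y$ is an $s$-th syzygy of a module $M$ with $\Ext^i(M,R)=0$ for $1\le i\le s$.
\end{lem}

\begin{proof}
We use induction, the case $s=0$ being trivial. Let $s>0$. At each associated prime of $Y$ the ring is artinian Gorenstein, so $Y\to Y^{**}$ is injective. Hence there is an exact sequence $0\to Y\to F\to Y_1\to0$ with $F$ free and $\Ext^1(Y_1,R)=0$.

If $\depth R_\p<s$, then $R_\p$ is Gorenstein and $\Ext^{>0}(Y_1,R)_\p=0$, so $\depth(Y_1)_\p\ge\depth R_\p$. At the other primes, $\depth(Y_1)_\p\ge s-1$ by the depth lemma. Now apply the induction hypothesis to $Y_1$.
\end{proof}

\begin{prop}\label{inj}
For an integer $n>t$, conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{B} are each equivalent to:
\begin{enumerate}
\item[$(\mathrm I_n)$] the map $\theta^{t+1,n+1}_M$ is injective for every module $M$.
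\end{enumerate}
When they hold, $R$ is Cohen--Macaulay and $\V_n(M)=\V_t(M)$ for all $M$.
\end{prop}

\begin{proof}
(i)$\Rightarrow(\mathrm I_n)$. Since $\U_t=\U_n$ and $\V_t\subset\V_n$, the criterion also holds at level $t$. By Theorem \ref{low}, the ring $R$ is Gorenstein in depth $<t$.

Suppose that $(\mathrm I_n)$ fails for $M$, and put $Y=\syz^tM$. There is then a nonzero $\beta\in\Ext^1(Y,N)$ with $\varepsilon\beta=0$. Let $\iota:N\to G_t$ be the inclusion, and represent $\iota\beta\in\Ext^1(Y,G_t)$ by
$$
0\to G_t\to Y'\xrightarrow{q}Y\to0.
$$
The class $\beta'=\beta q\in\Ext^1(Y',N)$ satisfies $\iota\beta'=0$ and $\varepsilon\beta'=0$.

We claim that $\beta'\ne0$. Otherwise the long exact sequence of $\Ext(-,N)$ gives $\phi:G_t\to N$ with $\beta=\phi\iota\beta$. As $\iota(N)\subset\m G_t$, we have $\phi\iota(N)\subset\m N$. So $1-\phi\iota$ is an automorphism of $N$, and $\beta=0$, a contradiction.

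By the depth lemma, $Y'$ satisfies the hypothesis of Lemma \ref{cosyz} with $s=t$. So it is a $t$-th syzygy of some $M'$ with $\Ext^i(M',R)=0$ for $1\le i\le t$. Regard $\beta'$ as an element of $\Ext^{t+1}(M',N)$. It lies in the image of $\theta^{t,t+1}_{M'}$ because $\iota\beta'=0$, and $\theta^{0,t}_{M'}$ is surjective by Lemma \ref{V}(1). Hence $\beta'=\theta^{0,t+1}_{M'}(f)$ for some $f:M'\to k$, and $f\in\V_n(M')\setminus\V_t(M')$.

Write $M'=M''\oplus R^{\oplus a}$ with $M''$ stable. The spaces $\V_n$ and $\V_t$ are additive and agree on free modules, so $\V_n(M'')\ne0$. On the other hand, Lemma \ref{V}(3) gives
$$
\U_n(M'')=\U_t(M'')\subset\V_t(M'')=\V_0(M'')=0.
$$
This contradicts (i).

$(\mathrm I_n)\Rightarrow$(ii). For regular $R$ all the assertions are clear, so assume that $R$ is not regular. Then $\mu(\m)\ge t+1$. The Koszul complex on a minimal generating set of $\m$ is a degreewise split subcomplex of $G$ \cite[Chapter IV, Appendix I]{Se}. Hence the entries of $\partial_{t+1}$ generate $\m$.

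By $(\mathrm I_n)$, the map $\theta^{t+1,t+2}_M$ is injective. Lemma \ref{V}(1) then gives $\Ext^{t+1}(M,\partial_{t+1})=0$, that is, $\m\Ext^{t+1}(M,R)=0$. Passing to syzygies, we obtain
$$
\m\Ext^i(M,R)=0\quad\text{for all modules $M$ and all $i>t$.}
$$
It follows that $R_\p$ is Gorenstein for every $\p\ne\m$, and that $\m\H^i_\m(R)=0$ for $i>t$. If $d>t$, choose $x\in\m$ with $\dim R/xR<d$. Then $\H^d_\m(R)=x\H^d_\m(R)=0$, which is impossible. So $R$ is Cohen--Macaulay.

Finally, $(\mathrm I_n)$ and Lemma \ref{V}(2) give $\V_n(M)=\V_t(M)$. By Proposition \ref{En}, this space equals $\U_t(M)=\U_n(M)$.
\end{proof}

Next we express $(\mathrm I_n)$ in terms of the canonical module.

\begin{prop}\label{canon}
Let $R$ be Cohen--Macaulay, let $n>d$ be an integer, and put $r=n-d-1$. Then $(\mathrm I_n)$ holds if and only if $\syz^{d+1}_{\widehat R}k$ is $\omega$-generated to order $r$ over $\widehat R$.
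\end{prop}

\begin{proof}
Condition $(\mathrm I_n)$ descends from $\widehat R$ to $R$ by faithful flatness, and its restriction to modules of finite length ascends from $R$ to $\widehat R$. So we may assume that $R$ is complete, provided that in the ``only if'' part we use $(\mathrm I_n)$ only for modules of finite length. Let $Q\to N$ be the minimal free resolution. There is an exact triangle
$$
Q_{\le r}\xrightarrow{a}N\xrightarrow{\varepsilon}(\syz^{n+1}k)[r+1]\to,
$$
so $\Ker\theta^{d+1,n+1}_M$ is the image of $\Ext^{d+1}(M,a)$.

Suppose that $a$ factors through a complex $W$ as in Definition \ref{omegagen}. We may replace $W$ by $W_{\le r}$. Since $\omega$ has injective dimension $d$, we have $\Ext^{d+1}(M,W_i[i])=0$ for all $i\ge0$. Hence $\Ext^{d+1}(M,W)=0$, and $(\mathrm I_n)$ follows.

Conversely, assume $(\mathrm I_n)$ for modules of finite length. We claim that composition with $\varepsilon$ is injective on $\Ext^1(Y,N)$ for every maximal Cohen--Macaulay module $Y$. To see this, let $Y$ be any module, let $x\in\m$ be $Y$-regular, and let $0\ne\beta\in\Ext^i(Y,N)$ satisfy $\varepsilon\beta=0$. By Krull's intersection theorem, $\beta\notin x^l\Ext^i(Y,N)$ for some $l$. The image of $\beta$ under the connecting map to $\Ext^{i+1}(Y/x^lY,N)$ is then nonzero, and it is still killed by $\varepsilon$. Starting from a counterexample to the claim and repeating this step $d$ times, we contradict $(\mathrm I_n)$ for a module of finite length.

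Write $(-)^\dagger=\Hom(-,\omega)$. Choose a quasi-isomorphism $T\to(Q_{\le r})^\dagger$, where $T$ is a complex of finitely generated free modules with $T_i=0$ for $i<-r$. Its cone is an exact complex of maximal Cohen--Macaulay modules that is bounded on the right, so it stays exact under $(-)^\dagger$. We obtain a quasi-isomorphism $Q_{\le r}\to W:=T^\dagger$, and each $W_i$ is a finite direct sum of copies of $\omega$.

The complex $W$ is exact in negative degrees. Hence $Y=\Ker(W_{-1}\to W_{-2})$ is maximal Cohen--Macaulay or zero, and $W_{\le-1}\simeq Y[-1]$. This gives an exact triangle
$$
Y[-1]\xrightarrow{b}Q_{\le r}\to W_{\ge0}\to.
$$
The class $ab\in\Ext^1(Y,N)$ is killed by $\varepsilon$, so it is zero by the claim. Thus $a$ factors through the chain map $Q_{\le r}\to W_{\ge0}$ in $\D(R)$. Both complexes are concentrated in nonnegative degrees, so this is a factorization of chain maps.
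\end{proof}

It remains to interpret Definition \ref{omegagen} for $r=0,1,\infty$.

\begin{lem}\label{orders}
Let $R$ be complete and Cohen--Macaulay, and let $N$ be any module.
\begin{enumerate}[\rm(1)]
\item $N$ is $\omega$-generated to order $0$ if and only if it is a quotient of some $\omega^{\oplus a}$.
\item $N$ is $\omega$-generated to order $1$ if and only if it is a direct summand of $L\otimes\omega$ for some module $L$. In that case one can take $L=\Hom(\omega,N)$.
\item $N$ is $\omega$-generated to order $\infty$ if and only if it is so to every finite order, if and only if it is a direct summand of $L\otimes^{\mathbf L}\omega$ in $\D(R)$ for some module $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the projectivity of $Q_0$.

Put $J=\Hom(\omega,N)$. Let $P\to J$ be a minimal free resolution, and let $W'=P\otimes\omega\to N$ be induced by evaluation. For $W\to N$ as in Definition \ref{omegagen}, the complex $\Hom(\omega,W)$ consists of free modules, and $W\cong\Hom(\omega,W)\otimes\omega$. The map $\Hom(\omega,W)\to J$ lifts to $P$, so $W\to N$ factors through $W'\to N$. We may therefore always take $W=W'$.

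(2) Applying $\H_0$ to a factorization $Q_{\le1}\to W'\to N$ shows that $N$ is a summand of $J\otimes\omega$. Conversely, $L\otimes\omega$ has a presentation $W_1\to W_0$ by sums of copies of $\omega$. A split injection $N\to L\otimes\omega$ lifts to a chain map $Q_{\le1}\to(W_1\to W_0)$, which gives the required factorization.

(3) A factorization $Q\to W'\to N$ makes $N$ a summand of $W'\simeq J\otimes^{\mathbf L}\omega$. Conversely, a split monomorphism $N\to L\otimes^{\mathbf L}\omega$ is represented by a chain map out of $Q$, which gives a factorization of order $\infty$. This restricts to factorizations of all finite orders.

Finally, suppose that for each finite $r$ there is a chain map $\sigma_r:Q_{\le r}\to W'$ over $N$. Let $K_r$ be the finitely generated module of chain maps $Q_{\le r}\to W'$ whose composite with $W'\to N$ is zero. Then $\sigma_r-\sigma_{r+1}|_{Q_{\le r}}\in K_r$. The map
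$$
\prod_rK_r\to\prod_rK_r,\qquad(\tau_r)\mapsto(\tau_r-\tau_{r+1}|_{Q_{\le r}})
$$
is surjective. Indeed, as $R$ is complete, it is the Matlis dual of the injective telescope map on $\bigoplus_rK_r^\vee$. So the $\sigma_r$ can be modified to be compatible, and then they define a chain map $Q\to W'$ over $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The case $n\le t$ was settled in Section 4. For $t<n<\infty$, combine Propositions \ref{inj} and \ref{canon}. Since $\U_\infty=\U_n$ for $n\ge t$ and $\V_\infty=\bigcup_n\V_n$, each of (i) and (ii) holds at level $\infty$ exactly when it holds at all finite levels $n>t$. The same is true of (iii) by Lemma \ref{orders}(3). The last assertions are also contained in Lemma \ref{orders}.
\end{proof}

We close with some consequences and examples.

\begin{cor}\label{cons}
Let $t<n\le\infty$.
\begin{enumerate}[\rm(1)]
\item If Auslander's criterion holds at level $n$, then $\widehat R$ is a nearly Gorenstein Cohen--Macaulay ring, and $\xi_n(M)=\xi_d(M)$ for all $M$.
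\item An artinian ring satisfies the criterion at level $1$ if and only if it is nearly Gorenstein.
\item Let $R$ be Cohen--Macaulay with canonical module $\omega$. If $\syz^ik$ is a quotient of a direct sum of copies of $\omega$ for each integer $d<i\le n$, then the criterion holds at level $n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The ring is Cohen--Macaulay and $\xi_n=\xi_d$ by Proposition \ref{inj}. For the remaining assertion we may assume that $R$ is complete and not regular. The module $\syz^{d+1}k\subset G_d$ is generated by images of $\omega$. So the trace of $\omega$ contains the entries of $\partial_{d+1}$, and these generate $\m$.

(2) This is Theorem \ref{B} with $d=0$ and $N=\m$.

(3) The map $G_i\to\syz^ik$ factors through some $\omega^{\oplus a}$, and $\Ext^i(M,\omega)=0$ for $i>d$. By Lemma \ref{V}(1), each $\theta^{i,i+1}_M$ with $d<i\le n$ is injective. Now apply Proposition \ref{inj}.
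\end{proof}

\begin{ex}
Let $S=k[x_1,\dots,x_d]$ with $d\ge1$, and let $c\ge1$. For a graded $S$-module $L$, write $L^{(c)}=\bigoplus_jL_{jc}$. Let $R$ be the completion of the Cohen--Macaulay ring $A=S^{(c)}$ at its irrelevant ideal. We show that $R$ satisfies Auslander's criterion at every level.

We construct graded $S$-modules $L^i$ for $i\ge1$, generated in degree $c(i-1)+1$ and having linear resolutions, with $(L^i)^{(c)}\cong\syz^i_Ak$. Start with $L^1=S_{\ge1}$. Given $L^i$, the truncation $(L^i)_{\ge ci}$ has the same Veronese module, and it has a linear resolution by \cite{EG}. Let $L^{i+1}$ be the kernel of its minimal free cover $S(-ci)^{\oplus b}\to(L^i)_{\ge ci}$. The exact functor $(-)^{(c)}$ turns this cover into a minimal $A$-free cover of $\syz^i_Ak$, so $L^{i+1}$ has the required properties.

Put $S^{[a]}=\bigoplus_jS_{jc+a}$. The construction shows that, ignoring gradings, each $\syz_A^ik$ with $i\ge1$ is a quotient of a sum of copies of $S^{[c-1]}$. The canonical module of $A$ is $S^{[a]}$, where $0\le a<c$ and $a\equiv-d\pmod c$ \cite{GW}. Since $S^{[c-1]}=S_{c-1-a}\cdot S^{[a]}$, Corollary \ref{cons}(3) gives the criterion at all levels $n>d$. The levels $n\le d$ follow because $R$ is nearly Gorenstein, hence Gorenstein on the punctured spectrum. (That Veronese rings are nearly Gorenstein was shown in \cite{HHS}.)

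Thus $\xi(M)=\xi_d(M)$ for every $R$-module $M$, and this number is zero exactly when all maps from $M$ to modules of finite projective dimension vanish modulo $\m$. The ring $R$ is not Gorenstein if $d\ge2$ and $c\nmid d$.
\end{ex}

\begin{ex}
Let $R=k[x_1,x_2,x_3]/(x_1x_2,\,x_2x_3,\,x_3x_1,\,x_1^2+x_2^2+x_3^2)$. We show that the criterion holds at level $1$ and fails at level $2$.

The ring has Hilbert function $(1,3,2)$ and socle $R_2$. Its canonical module $\omega=\Hom_k(R,k)$ is generated by $R_2^\vee=\Hom_k(R_2,k)$. Let $x_i^\vee$ and $1^\vee$ be the dual basis vectors in the lower degrees. For $u\in R_2^\vee$, put $u_i=u(x_i^2)$. Then $x_iu=u_ix_i^\vee$ and $x_jx_i^\vee=\delta_{ij}1^\vee$. So there are $R$-linear maps $\phi_i:\omega\to\m$ given by
$$
\phi_i(u)=u_ix_i,\qquad\phi_i(x_j^\vee)=\delta_{ij}x_i^2,\qquad\phi_i(1^\vee)=0.
$$
Their images generate $\m$, so the criterion holds at level $1$.

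Let $\phi:\omega\to\m$ be any map. If $u_i=0$, then $x_i\phi(u)=0$. So the coefficient of $x_i$ in $\phi(u)$ is a fixed scalar multiple of $u_i$. Hence
$$
\Hom(\omega,\m)=\bigoplus_ik\phi_i\oplus\Hom_k(R_2^\vee,R_2)
$$
as a vector space. In the four-dimensional space $\Hom_k(R_2^\vee,R_2)=R_2\otimes_kR_2$ we have $x_j\phi_i=\delta_{ij}\,x_i^2\otimes x_i^2$, and the three tensors $x_i^2\otimes x_i^2$ are linearly independent. Therefore $\Hom(\omega,\m)\cong k\oplus\bigoplus_iR/J_i$, where $J_i=(x_j\mid j\ne i)$ has colength $2$.

The module $\omega/J_i\omega$ is the Matlis dual of $(0:J_i)=Rx_i+R_2\cong R/J_i\oplus k$. So all indecomposable summands of $\Hom(\omega,\m)\otimes\omega$ have length at most $2$. But $\m$ has length $5$, and it has no summand $k$ because the socle lies in $\m^2$. By the Krull--Schmidt theorem, $\m$ is not a summand of $\Hom(\omega,\m)\otimes\omega$. Lemma \ref{orders}(2) and Theorem \ref{B} show that the criterion fails at level $2$.
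\end{ex}

\begin{rmk}
The conditions in Theorem \ref{B}(iii)(b) can only become stronger as $n$ grows, and the last example separates $n=d+1$ from $n=d+2$. We do not know whether the conditions for $d+2\le n\le\infty$ define distinct classes of rings.
\end{rmk}

\end{document}
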